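\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Teo}[Def]{Theorem}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\M}{\mathfrak m}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bt}{\mathbf{t}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}

\begin{document}

\title{Maximal rank for fat points on general surfaces in $\P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Huizenga's conjecture on general fat points of a very general
surface of degree $e$ in $\P^3$, for any number of points and arbitrary
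multiplicities, in all degrees $d$ with $d_0\le d\le e$, where $d_0$ is an
absolute constant.
\end{abstract}

\section{Introduction}

A point of multiplicity $m$ is expected to impose $T(m)=m(m+1)/2$ conditions
on the curves of a linear system on a surface. For general points of the plane,
the conjecture of Segre, Harbourne, Gimigliano and Hirschowitz predicts when
this count fails. Huizenga formulated in \cite{Hui13} its counterpart for a
very general surface $S\subset\P^3$ of degree $e\ge5$. Let
$\L^S_d(m_1,\dots,m_r)$ be the space of sections of $\O_S(d)$ which vanish to
orders $m_1,\dots,m_r$ at $r$ general points, and call it \emph{nonspecial} if
its dimension is $\max\{0,h^0(\O_S(d))-\sum T(m_i)\}$. The powers of a tangent
plane make $\L_d^S(2d)$ special for $d=2,3,4$ and for $d=e=5$. Conjecture 2.2
of \cite{Hui13} says that there are no other special systems, and that, with
a few more exceptions of degree at most 5, the general member of a nonzero system
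is reduced and irreducible and has exactly the assigned multiplicities. For a
single point and $d<e$ this amounts to asking how closely a general analytic
surface can be osculated by a surface of degree $d$, a kind of question which
goes back at least to Halphen \cite{Hal75}.

Huizenga proved the predicted nonspeciality when all $m_i\le4$. The theorem of
Alexander and Hirschowitz \cite{AH00} gives it for bounded multiplicities, once
$d$ is large in terms of the bound and of $S$. Exact results for unbounded
multiplicities are known on some other surfaces: De Volder and Laface
treated one point on a quartic (see \cite[section 2]{Hui13}), and Zahariuc
\cite{Zah23} any number of points for, among others, the primitive systems on
very general K3 and abelian surfaces. The recent proofs of Nagata's conjecture
and of the maximality of Seshadri constants at many very general points
\cite{OAI26a,OAI26b,Ito26} determine when certain classes are nef, which does
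not give the dimensions of the individual systems. In this work we prove
Huizenga's conjecture, with no restriction on the number of points or on their
multiplicities, for $d_0\le d\le e$.

\medskip

We work over $\C$. Forms of degree $d$ on $\P^3$ are identified with the space
$V_d$ of polynomials of degree at most $d$ in $x,y,z$, and we put
$N_d=\dim V_d=\binom{d+3}{3}$. A zero-dimensional scheme $Z\subset\A^3$ has
\emph{maximal rank in degree $d$} if $V_d\to\O_Z$ is injective or surjective,
and it \emph{imposes independent conditions} on $V_d$ if this map is surjective.

Let $p\in\A^3$ have maximal ideal $\M$, and let $w\in\M\setminus\M^2$. The scheme
with ideal $I=(w)+\M^m$ is the $m$-fold point of the smooth germ of surface
$w=0$. We call it a \emph{patch} of multiplicity $m$; its length is $T(m)$.
Patches of given multiplicity form an irreducible family, so we may speak
of general ones. Our main result is the following.

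\begin{Teo}
\label{mainthm}
There is an integer $d_0$ such that, for all $r\ge1$ and all
$m_1,\dots,m_r\ge1$, a general union of patches of multiplicities
$m_1,\dots,m_r$ has maximal rank in every degree $d\ge d_0$.
\end{Teo}

The constant does not depend on the multiplicities, which in the critical
cases can be as large as $d^{3/2}/\sqrt3$. The analogous statement for germs of
curves is the theorem of Ciliberto and Miranda on curvilinear schemes
\cite{CM98}. By passing a surface through the patches we shall obtain the next
theorem, for the same $d_0$ if this is chosen large enough.

\begin{Teo}
\label{secondthm}
Let $d_0\le d\le e$ and let $S\subset\P^3$ be a very general surface of degree
$e$. Then every system $\L^S_d(m_1,\dots,m_r)$ is nonspecial. If it is nonzero,
its general member is reduced and irreducible and has multiplicity exactly
$m_i$ at the $i$th point.
\end{Teo}

The powers of a tangent plane show that $d_0\ge5$. The value given by our proof
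is very large and we do not compute it. We prove nothing about the conjecture
for $d<d_0$, nor for $d>e$, where the surface has too few moduli for our method.

\medskip

The proof has three steps. The first is a sequence of specializations, which
shows that no form of degree $d$ vanishes on a general union of length at least
$(1+\varepsilon)N_d$, even if the patches are partly thickened in the normal
direction (proposition \ref{approx}). It occupies sections \ref{sec:lemmas}
to \ref{sec:curves}. The second, in section \ref{sec:small}, shows that
\emph{every} subscheme of length at most $cd^3$ of a very general union of
length about $N_d$ imposes independent conditions, $c>0$ being a constant.
The third, in section \ref{sec:hilbert}, removes the $\varepsilon$. If maximal
rank fails, there are a form $F$ vanishing on the patches and a linear relation
among the conditions. Moving the patches shows that a transverse derivative of
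$F$ vanishes on the subscheme which carries the relation. This subscheme is
long by the second step, so $F$ vanishes on a thickening that the first step
forbids.

Several of the tools are borrowed. Lemma \ref{cutting} is a form of Dumnicki's
cutting method \cite{Dum07}. Splitting lines off a rational curve into a
quadric, and then taking trace and residual, is Hirschowitz's Horace method
\cite{Hir81}, applied here to multiple curves. The differentiation in the
last step is the one behind Terracini's lemma. Looking for a curve of low degree
which accounts for a dependence is an idea used by Ellia and Peskine
\cite{EP90} for points in the plane.

\section{Two interpolation lemmas}
\label{sec:lemmas}

\begin{Def}
Let $0\le k<m$. The \emph{thickened patch of type $(m,k)$} attached to the
patch with ideal $I=(w)+\M^m$ is the scheme with ideal
$$I^2+I\M^k+\M^m=(w^2)+w\M^k+\M^m.$$
\end{Def}

For $k=0$ this is the patch itself. Take local coordinates $u,v,w$ and write
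$F=f_0(u,v)+wf_1(u,v)+\cdots$. Then $F$ vanishes on the thickened patch if and
only if $\ord f_0\ge m$ and $\ord f_1\ge k$. So the length is
$T(m)+T(k)\le m^2$. Local analytic isomorphisms preserve the type.

Let $\bt$ be a finite list of types and $U$ a finite-dimensional space of
polynomials. We denote by $h(U;\bt)$ the dimension of the subspace of $U$
vanishing on a general union of thickened patches of types $\bt$. By
semicontinuity, it is the minimum of this dimension over all disjoint unions
of these types.

\begin{Lem}
\label{cutting}
Let $U'\subset\C[y,z]$ be finite-dimensional and $U_\ell=\C[x]_{<\ell}\otimes U'$.
Then
$$h(U_{\ell+\ell'};\bt,\bt')\le h(U_\ell;\bt)+h(U_{\ell'};\bt').$$
The same holds for general fat points of the plane, with $U'\subset\C[y]$.
\end{Lem}

\begin{proof}
Let $Z$, $Z'$ be general of types $\bt$, $\bt'$, and let
$K\subset U_{\ell+\ell'}$ be the subspace vanishing on $Z$. Then
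$K_s=\{F(sx,y,z)\mid F\in K\}$ is the subspace vanishing on another scheme of
type $\bt$, disjoint from $Z'$ for large $s$. As $s\to\infty$, $K_s$ tends to the
space $K_\infty$ spanned by the terms of highest degree in $x$ of the elements of
$K$. We have $K_\infty\subset K'\oplus x^\ell U_{\ell'}$, where
$K'=K_\infty\cap U_\ell$ has dimension $\dim (K\cap U_\ell)=h(U_\ell;\bt)$.
As $x$ is a unit on $Z'$, the subspace of $K_\infty$ vanishing on $Z'$ has
dimension at most $h(U_\ell;\bt)+h(U_{\ell'};\bt')$. By semicontinuity the same
bound holds for $K_s$ with $s$ large. The proof in the plane is identical.
\end{proof}

The second lemma deals with multiplicities which are not large compared with
the degree. It applies to arbitrary subspaces of $V_d$.

\begin{Lem}
\label{smallmult}
Let $K\subset V_d$ be a subspace of dimension $n$.
\begin{enumerate}
\item If $n>m(d+1)^2$, a general thickened patch of type $(m,k)$ imposes
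independent conditions on $K$.
\item If $m_i\le 2(d+1)$ for all $i$ and $\sum m_i^2\ge 12(d+1)^2n^{1/3}$, no
nonzero element of $K$ vanishes on a general union of patches of multiplicities
$m_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $F_1,\dots,F_n$ be a basis of $K$, and order the rows
$(\partial^\alpha F_1,\dots,\partial^\alpha F_n)$,
$\alpha\in\mathbb Z_{\ge0}^3$, by the graded lexicographic order. Let $E$ be the
set of those $\alpha$ whose row is not a combination of earlier rows over
$\C(x,y,z)$. Then $E\subset[0,d]^3$, it has $n$ elements, and at a general point
the functionals $\partial^\alpha$, $\alpha\in E$, are independent on $K$.
Differentiating a relation among rows shows that if $\alpha\notin E$ and
$\beta\ge\alpha$ componentwise, then $\beta\notin E$.

If $\alpha\notin E$, every $\beta\in E$ has therefore $\beta_i<\alpha_i$ for some
$i$, whence $n\le|\alpha|(d+1)^2$. So under the first hypothesis $E$ contains all
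$\alpha$ with $|\alpha|<m$, and $K\to\O/\M^m$ is onto at a general point. This
proves the first claim.

By the Loomis--Whitney inequality \cite{LW49}, the product of the cardinalities
of the three coordinate projections of $E$ is at least $n^2$. So one of them,
say $E'=E\cap\{\alpha_3=0\}$, has at least $n^{2/3}$ elements. Let $m\le2(d+1)$
and $s=\lceil m/2\rceil$. The rows and columns of $E'$ have nonincreasing
lengths, so a fraction at least $s^2/(d+1)^2$ of $E'$ lies in $[0,s-1]^2$, where
$|\alpha|<m$. Hence a patch of multiplicity $m$ at a general point, lying in a
horizontal plane, imposes at least $m^2n^{2/3}/(4(d+1)^2)$ conditions on $K$, and
so does a general patch. If $n>0$, by concavity of the cube root the remaining
dimension $n'$ satisfies
$$n'^{1/3}\le n^{1/3}-\frac{m^2}{12(d+1)^2}.$$
The second claim follows by iteration.
\end{proof}

\section{Prisms}
\label{sec:prisms}

Patches of large multiplicity are easier to handle if $V_d$ is replaced by a
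\emph{prism}
$$P(\ell,\sigma)=\C[x]_{<\ell}\otimes\C[y,z]_{<\sigma},$$
where the subscripts bound total degrees. This space is invariant under
translations. It has dimension $\ell\,T(\sigma)$ for $\ell,\sigma\ge0$, and is
zero if $\ell\le0$ or $\sigma\le0$.

\begin{Pro}
\label{prism}
Let $p,\sigma\ge1$ and $0\le q\le p$. If $m\ge p^2+q^2+p\sigma$ and
$q^2+q\sigma\le k<m$, then $h(P(p^2+q^2,\sigma);(m,k))=0$.
\end{Pro}

\begin{proof}
Consider the surface parameterized by $(x,y,z)=(u+v,u^p,v^p)$. Its equation is
$$R_p=\prod_{\zeta^p=\xi^p=1}(x-\zeta u-\xi v)\in\C[x,y,z],$$
the minimal polynomial of $u+v$ over $\C(y,z)$. It is irreducible, of degree
exactly $p^2$ in $x$ and exactly $p$ in $(y,z)$. If $F\in P(\ell,\sigma)$, then
$F(u+v,u^p,v^p)$ has degree less than $\ell+p\sigma$. So if the restriction of
$F$ to the surface vanishes to order $\ell+p\sigma$ at a smooth point, then $R_p$
divides $F$, and comparing degrees we get
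\begin{equation}
\label{divides}
F\in R_p\cdot P(\ell-p^2,\sigma-p).
\end{equation}

Let $\mathcal R$ be the irreducible family of all $R\in P(p^2+1,p+1)$ which
vanish to order exactly one at the origin. For $R\in\mathcal R$ and $\M$ the
maximal ideal of the origin, consider the conditions
\begin{enumerate}
\item[(i)] $P(p^2+q^2,\sigma)\cap((R)+\M^m)=R\cdot P(q^2,\sigma-p)$,
\item[(ii)] $P(q^2,\sigma)\cap((R)+\M^k)=0$.
\end{enumerate}
Both are open; for (i), note that the right hand side has constant dimension and
is always contained in the left hand side. By \eqref{divides}, (i) holds for a
translate of $R_p$. Condition (ii) is empty if $q=0$. Otherwise it holds for a
translate of $R_q$, by \eqref{divides} with $q$ in place of $p$, and this
translate belongs to $\mathcal R$ because $q\le p$. So a general $R$ satisfies
both.

Let $F\in P(p^2+q^2,\sigma)$ lie in $(R^2)+R\M^k+\M^m$. By (i), $F=RG$ with
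$G\in P(q^2,\sigma)$. The restriction of $G$ to $R=0$ has order at least $k$,
so $G=0$ by (ii).
\end{proof}

A first consequence is an estimate with the right order of magnitude.

\begin{Cor}
\label{crude}
If $\sum m_i^2\ge28(d+1)^3$, no nonzero element of $V_d$ vanishes on a general
union of patches of multiplicities $m_i$.
\end{Cor}

\begin{proof}
Put $\sigma=d+1$, so that $V_d\subset P(\sigma,\sigma)$ and $N_d\le\sigma^3$. If
the $m_i\le2\sigma$ contribute at least $12\sigma^3$ to $\sum m_i^2$, use lemma
\ref{smallmult}. Otherwise the $m_i>2\sigma$ contribute at least $16\sigma^3$.
For these let $p_i=\min\{\sigma,\lfloor m_i/2\sigma\rfloor\}$. Then
$m_i\ge p_i^2+p_i\sigma$, and either some $p_i$ equals $\sigma$ or all
$p_i\ge m_i/4\sigma$. In both cases $\sum p_i^2\ge\sigma$, and we conclude by
proposition \ref{prism} with $q=0$ and lemma \ref{cutting}.
\end{proof}

\section{Multiple rational curves}
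\label{sec:curves}

The inclusion $V_d\subset P(d+1,d+1)$ wastes a factor of about 3. We shall
instead specialize $V_d$ into a prism of almost the same dimension, by expanding
forms along a rational curve of high degree.

A general rational curve $\Gamma\subset\P^3$ of degree $n\ge3$ is smooth and has
normal bundle $N_\Gamma\cong\O_{\P^1}(2n-1)^{\oplus2}$ \cite{GS80,EV81}. Hence
$H^1(N_\Gamma(-2))=0$. For a fixed smooth quadric $Q$ the map
$H^0(N_\Gamma)\to H^0(N_\Gamma|_{\Gamma\cap Q})$ is therefore onto, and
$\Gamma\cap Q$ is a general set of $2n$ points of $Q$.

\begin{Pro}
\label{horace}
Let $4/3<\gamma<2$. There is an integer $n_0$ with the following property. For
all integers $\sigma\ge2$ and $0\le b\le\sigma^2$ there is an integer $\delta$,
with $3\le\delta\le n_0+\gamma b^2/\sigma^2$, such that no nonzero form of degree
$2b$ has multiplicity at least $\sigma$ along a general rational curve of degree
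$\delta$.
\end{Pro}

\begin{proof}
Regard $\P^3$ as the space of $2\times2$ matrices and let $Q$ be the quadric
$\det=0$. For a matrix $B$ of rank one, let $L(B)\subset Q$ be the line of
matrices with the same image; these lines form a ruling. A rational curve of
degree $n$ is given by a matrix $A(s)$ of polynomials of degree at most $n$.

Fix $\sigma$. For $n\ge3$ and $u\le n$, call the symbol
$(b,n;\mu_1,\dots,\mu_u)$ \emph{effective} if, for general $A$ and every choice
of distinct roots $s_1,\dots,s_u$ of $\det A$, there is a nonzero form of degree
$2b$ with multiplicity at least $\sigma$ at all $A(s)$ and at least $\mu_j$ along
$L(A(s_j))$ for each $j$. Passing to the limit, such a form then exists for every
$A$ and every choice of distinct simple roots. Effectiveness is preserved when the
$\mu_j$ are lowered or zero entries are discarded. We need two more operations.

\emph{Splitting off a line: if $(b,n;\mu)$ is effective, so is
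$(b,n-1;\mu,\sigma)$.} Let $A$ be general of degree $n-1$, let $s_0,\dots,s_u$
be distinct roots of $\det A$, and let $B\in L(A(s_0))$ not be proportional to
$A(s_0)$. Put $A_t(s)=(s-s_0)A(s)+tB$. For small $t$, $\det A_t$ has simple roots
close to $s_1,\dots,s_u$. Let $F_t$ be a form for $A_t$ and these roots, and let
$F\ne0$ be a limit of the $F_t$, suitably scaled, along a sequence $t\to0$. Then
$F$ has the required multiplicities along $A$ and along $L(A(s_j))$, $j\ge1$. It
also has multiplicity at least $\sigma$ along $L(A(s_0))$, because
$A_t(s_0+at)/t\to aA(s_0)+B$ for every $a\in\C$.

\emph{Removing the quadric: put $M=\sum\mu_j$ and
$$\Theta=\max\left\{0,\left\lceil\frac{2b+1-M}{\sigma}\right\rceil\right\}
\left\lceil\frac{2b+1}{\sigma}\right\rceil.$$
If $(b,n;\mu)$ is effective, all $\mu_j\ge1$ and $\Theta\le n-u$, then $b\ge1$
and $(b-1,n;\mu_1-1,\dots,\mu_u-1)$ is effective.} It suffices to show that for
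general $A$ the form vanishes on $Q$. Once the lines are subtracted, its trace on
$Q$ has bidegree $(2b-M,2b)$ and multiplicity at least $\sigma$ at
$2n-u\ge2\Theta$ general points. No nonzero form of bidegree
$(\sigma-1,\sigma-1)$ has two general points of multiplicity $\sigma$, as one
sees by placing them at $(0,0)$ and $(\infty,\infty)$. Lemma \ref{cutting},
applied in each of the two variables, shows that the trace is zero.

We now choose the order of these operations. For $j\ge1$ let
$b_j=\lfloor\sigma\sqrt{j/\gamma}\rfloor$, and let $f(b)$ be the number of $j$
with $b_j\le b$. Thus $f(b)=0$ for $b<0$, and for $b\ge0$
$$\gamma(b+1)^2/\sigma^2-1\le f(b)\le\gamma(b+1)^2/\sigma^2.$$
Let $\Sigma_b$ be the symbol $(b,n;\mu)$ in which $n=n_0+f(b-\sigma)$ and $\mu$
lists the numbers $b-b_j$, for all $j$ such that $0<b-b_j<\sigma$. For this symbol
$$u=f(b-1)-f(b-\sigma),\qquad
M=\sum_{i=1}^{\sigma-1}\bigl(f(b-i)-f(b-\sigma)\bigr).$$
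Put $\xi=b/\sigma$. For $0\le i\le\sigma$ and $0\le b\le\sigma^2$ we have
$f(b-i)=\gamma\xi^2-2\gamma\xi i/\sigma+O(1)$, where the implied constants depend
only on $\gamma$. Therefore
\begin{align*}
n&=n_0+\gamma\xi^2+O(\xi+1), & u&=O(\xi+1),\\
M/\sigma&=\gamma\xi+O(1), & \Theta&=2(2-\gamma)\xi^2+O(\xi+1),
\end{align*}
and so $n-u-\Theta=n_0+(3\gamma-4)\xi^2+O(\xi+1)$. As $3\gamma>4$, we can fix
$n_0\ge3$, depending only on $\gamma$, so that this is never negative.

Suppose $\Sigma_b$ is effective. Remove the quadric, discard zero entries, split
off one line for each $j$ with $b_j=b-\sigma$, and lower the multiplicities of the
new lines to $\sigma-1$. This shows that $b\ge1$ and that $\Sigma_{b-1}$ is
effective. By induction no $\Sigma_b$ with $0\le b\le\sigma^2$ is effective.
Finally, $\Sigma_b$ is obtained from the symbol $(b,\delta;\emptyset)$ with
$\delta=n_0+f(b-1)$ by splitting off $u$ lines and lowering multiplicities. So
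this symbol is not effective either.
\end{proof}

\begin{Cor}
\label{toprism}
Let $\varepsilon>0$, let $d$ be large enough and put
$\sigma=\lceil d^{9/10}\rceil$. There is an integer $\ell$ such that
$\ell\,T(\sigma)\le(1+\varepsilon)N_d$ and
$h(V_d;\bt)\le h(P(\ell,\sigma);\bt)$ for every list $\bt$.
\end{Cor}

\begin{proof}
Choose $\gamma\in(4/3,2)$ with $3\gamma/4<1+\varepsilon$, apply proposition
\ref{horace} with $b=\lceil d/2\rceil$, and put $\ell=\delta d+1$. Then
$\ell\,T(\sigma)\le(\gamma/8+o(1))d^3$, which gives the first inequality.

Let $\Gamma$ be a general rational curve of degree $\delta$. A nonzero form of
degree $d$ has some multiplicity $j<\sigma$ along $\Gamma$, and its initial form
is a section of
$$\operatorname{Sym}^jN_\Gamma^*\otimes\O_{\P^3}(d)\cong
\O_{\P^1}(\delta d-j(2\delta-1))^{\oplus(j+1)}.$$
Near a point of $\Gamma\cap\A^3$ choose analytic coordinates $x,y,z$, ranging
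over a polydisc, such that $\Gamma$ is $y=z=0$, $x$ restricts to an affine
coordinate of $\P^1$, and $dy,dz$ is the standard frame of
$N^*_\Gamma\cong\O_{\P^1}(1-2\delta)^{\oplus2}$. Trivialize $\O_{\P^3}(d)$ there,
extending the standard trivialization of $\O_{\P^1}(\delta d)$. Forms of degree
$d$ become functions whose initial forms with respect to $(y,z)$ lie in
$P(\ell,\sigma)$.

Choose a basis $F_i$ of $V_d$ whose initial forms, of degrees $j_i$, are linearly
independent. As $t\to0$, the functions $t^{-j_i}F_i(x,ty,tz)$ tend to these
initial forms. Let $Z$ be general of type $\bt$ and supported in the polydisc. By
semicontinuity, for small $t\ne0$ the forms vanishing on the image of $Z$ under
$(x,y,z)\mapsto(x,ty,tz)$ make up a space of dimension at most
$h(P(\ell,\sigma);\bt)$. This image is again of type $\bt$.
\end{proof}

\begin{Pro}
\label{approx}
Let $\varepsilon>0$ and let $d$ be large enough in terms of $\varepsilon$. If
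the list $\bt=((m_i,k_i))_i$ satisfies
$\sum(T(m_i)+T(k_i))\ge(1+\varepsilon)N_d$, then $h(V_d;\bt)=0$.
\end{Pro}

\begin{proof}
By corollary \ref{crude} we may assume that $\sum m_i^2<28(d+1)^3$. All the
estimates below are uniform in $\bt$. Let $\sigma=\lceil d^{9/10}\rceil$, and call
an index $i$ \emph{large} if $m_i>d^{19/20}$, and \emph{small} otherwise.

For $0\le k\le\max m_i$ let $\pi(k)$ be the largest integer $p\ge0$ with
$2p^2+p\sigma\le k$. Then $\pi(k)\le k/\sigma=O(d^{3/5})=o(\sigma)$. From
$k<(\pi(k)+1)(2\pi(k)+2+\sigma)$ we get
$$\pi(k)^2\,T(\sigma)\ge(1-o(1))k^2/2-k\sigma.$$
For large $i$ put $\ell_i=\pi(m_i)^2+\pi(k_i)^2$. Proposition \ref{prism} gives
$h(P(\ell_i,\sigma);(m_i,k_i))=0$, and since $\sigma=o(m_i)$,
$$\ell_i\,T(\sigma)\ge(1-o(1))\bigl(T(m_i)+T(k_i)\bigr).$$
Let $L=O(d^3)$ be the total length of the components of large index, and let
$K\subset V_d$ be the subspace vanishing on their general union. Take $\ell$ from
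corollary \ref{toprism}, applied with $\varepsilon/4$. By lemma \ref{cutting},
$$\dim K\le\max\Bigl\{0,\ell-\sum\ell_i\Bigr\}\,T(\sigma)
\le\max\{0,(1+\varepsilon/2)N_d-L\}.$$

If $K\ne0$, the components of small index have therefore total length at least
$\dim K+\varepsilon N_d/2$. Impose them one at a time, as long as the dimension
of the system exceeds $d^{19/20}(d+1)^2$. By the first part of lemma
\ref{smallmult}, each lowers the dimension by its length. So we reach a system of
dimension $n=O(d^{3-1/20})$, while the components not yet used have total length
at least $\varepsilon N_d/2$. For large $d$ their multiplicities satisfy
$$\sum m_i^2\ge\varepsilon N_d/2\ge12(d+1)^2n^{1/3},$$
and the second part of lemma \ref{smallmult} finishes the proof.
\end{proof}

\section{Subschemes of small length}
\label{sec:small}

A subscheme of a general union of patches need not be general in any useful
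sense, so here we count parameters instead of specializing. If $Z$ is a union of
patches and $\beta$ is a branch of a curve, centered at a point of $Z$, let
$\nu_\beta$ be the least order along $\beta$ of an element of the ideal of $Z$.
For the patch $(w)+\M^m$ this is $\min\{\ord_\beta w,\,m\ord_\beta\M\}$.

\begin{Lem}
\label{contact}
Let $Z$ be a very general union of patches of given multiplicities. Then every
integral curve $\Gamma\subset\P^3$, of degree $\delta$ and arithmetic genus
$g_a$, satisfies
$$\sum\nu_\beta\le4(g_a+\delta+1),$$
the sum being over all branches of $\Gamma$ centered at points of $Z$.
\end{Lem}

\begin{proof}
Parameterize a patch of multiplicity $m$ by its support $p$ and by the class of
$w$ in $\M/\M^{m+1}$. Fix $\Gamma$, of geometric genus $g$, and $p\in\Gamma$. Let
$\tilde\O$ be the normalization of $\O_{\Gamma,p}$ and
$\delta_p=\dim\tilde\O/\O_{\Gamma,p}$. Prescribe integers
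$1\le\nu_\beta\le m\ord_\beta\M$ for the branches at $p$, and let
$J\subset\tilde\O$ be the ideal given by $\ord_\beta\ge\nu_\beta$ for all $\beta$.
The conditions $\ord_\beta w\ge\nu_\beta$ are linear. Their rank is the dimension
of the image of $\M$ in $\tilde\O/J$, which is at least
$\sum\nu_\beta-\delta_p-1$. Moreover it takes two conditions for $p$ to lie on
$\Gamma$. The points of $Z$ are distinct and $\sum\delta_p\le g_a-g$. So, for
fixed $\Gamma$ and $\nu$, the unions $Z$ with $\sum\nu_\beta=\nu$ form a set of
codimension at least $\nu-(g_a-g)$.

An integral curve of degree $\delta$ and geometric genus $g$ is determined by a
smooth curve of genus $g$, a line bundle of degree $\delta$ and four sections. It
thus depends on at most $3g+g+4(\delta+1)$ parameters. There are countably many
choices of the discrete invariants, so for very general $Z$ we must have
$\nu-(g_a-g)\le4(g+\delta+1)$, and the claim follows.
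\end{proof}

\begin{Pro}
\label{small}
Let $c=10^{-31}$ and let $d$ be large enough. If $Z$ is a very general union of
patches with $\sum m_i^2\le d^3$, then every subscheme $W\subset Z$ of length at
most $cd^3$ imposes independent conditions on $V_d$.
\end{Pro}

\begin{proof}
Suppose that a nonzero linear form $\lambda$ on $\O_W$ vanishes on $V_d$. For a
polynomial $F$, denote by $F\lambda$ the linear form $G\mapsto\lambda(FG)$. Put
$$b=\lfloor10^{-10}d\rfloor,\qquad s=\lfloor d/20\rfloor,\qquad d'=d-b.$$

We first pass to a subscheme of an irreducible surface. As $N_b>cd^3$, a nonzero
element of $V_b$ vanishes on $W$. Multiply $\lambda$ by its irreducible factors in
turn, and stop just before getting zero. This gives a nonzero linear form which
vanishes on $V_{d'}$ and is annihilated by an irreducible polynomial $H$ of degree
$a$, with $1\le a\le b$. So the scheme $W'=Z\cap\{H=0\}$ does not impose
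independent conditions on $V_{d'}$.

Next we pass to a curve. Let $o_i$ be the minimum of $m_i$ and the order of $H$
on the $i$th germ of surface. Then $H$ vanishes on general patches of
multiplicities $o_i$, so $\sum o_i^2<28(a+1)^3<225a^3$ by corollary \ref{crude}.
By the Cauchy--Schwarz inequality,
$$\len W'\le\sum o_im_i\le15a^{3/2}d^{3/2}\le15\cdot10^{-5}ad^2
<\frac{as^2}{8}\le\dim V_s/HV_{s-a}.$$
Hence some $G\in V_s$, not a multiple of $H$, vanishes on $W'$. The closures of
$H=0$ and $G=0$ meet in a complete intersection curve $C\subset\P^3$, with
$Z\cap C=W'$. Since $H^1(I_C(d'))=0$ and $H^1(I_{W'}(d'))\ne0$, we have
$H^1(I_Z\O_C(d'))\ne0$. Also $H^1(\O_C(2s))=0$, so every one-dimensional
subscheme $D\subset C$ has $H^1(\O_D(2s))=0$, and therefore
\begin{equation}
\label{genus}
\chi(\O_D)\ge-2s\deg D.
\end{equation}

Among the curves $D\subset C$ without isolated or embedded points such that
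$H^1(I_Z\O_D(d'))\ne0$, choose one of least degree. Serre duality gives a nonzero
map $\rho:I_Z\O_D\to\omega_D(-d')$. We claim that it is injective. Otherwise its
kernel $\mathcal K$ is a nonzero ideal of $\O_D$. Let $D'$ be the subscheme it
defines, with isolated and embedded points removed, so that $\deg D'<\deg D$. The
surjection $I_Z\O_D/\mathcal K\to I_Z\O_{D'}$ has a kernel of finite length. This
kernel is zero, because $\omega_D$ has no nonzero subsheaf of finite length. So
there is a nonzero map $I_Z\O_{D'}(d')\to\omega_D$, and by duality
$H^1(I_Z\O_{D'}(d'))\ne0$, contrary to the choice of $D$.

The Hilbert polynomials of the source and target of $\rho$ have the same leading
term, so its cokernel has finite length. Hence
$$d'\deg D+\chi(\O_D)-\len(Z\cap D)\le\chi(\omega_D)=-\chi(\O_D),$$
and by \eqref{genus}, $\len(Z\cap D)\ge(d'-4s)\deg D$.

Let $\sum n_\Gamma\Gamma$ be the cycle of $D$. At each point $p$ of $Z\cap D$ take
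a general element $f_p$ of the ideal of $Z$. It has order $\nu_\beta$ along every
branch $\beta$ of $D_{\mathrm{red}}$ at $p$. As $D$ is Cohen--Macaulay,
$$\len(Z\cap D)\le\sum_p\len\O_{D,p}/(f_p)
=\sum_\Gamma n_\Gamma\sum_{\beta\text{ of }\Gamma}\nu_\beta.$$
So some component $\Gamma$, of degree $\delta$, has
$\sum\nu_\beta\ge(d'-4s)\delta$. By \eqref{genus} its arithmetic genus is at most
$2s\delta+1$, and lemma \ref{contact} gives $\sum\nu_\beta\le(8s+12)\delta$. Thus
$d'\le12s+12$, which is false for large $d$.
\end{proof}

\section{Hilbert function of general patches}
\label{sec:hilbert}

In order to work with square matrices we allow the last patch to be incomplete.
Given $m_1,\dots,m_r\ge1$, let $\mathfrak a_i=(u,v)^{m_i}\subset\C[u,v]$ for
$i<r$, and let $\mathfrak a_r$ be an ideal with
$(u,v)^{m_r}\subset\mathfrak a_r\subsetneq(u,v)^{m_r-1}$. Let $Y_i$ be the image
of $\Spec\C[u,v]/\mathfrak a_i$ under
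$$(u,v)\longmapsto(a_i+u,\ b_i+v,\ \varphi_i(u,v)),$$
where $a_i,b_i\in\C$ and $\varphi_i$ is a polynomial of degree at most $m_i$.
Denote by $S_i$ the germ of surface so parameterized and by $p_i$ its base point,
and put $Y=\bigcup Y_i$.

\begin{Pro}
\label{exact}
There is an absolute constant $d_1$ such that, for $d\ge d_1$ and general
$a_i,b_i,\varphi_i$, the following hold.
\begin{enumerate}
\item If $\len Y=N_d$, no nonzero $F\in V_d$ vanishes on $Y$.
\item If $\len Y=N_d-1$ and $1\le j\le r$, no nonzero $F\in V_d$ vanishes on $Y$
and satisfies $\partial_zF(p_j)=0$.
\end{enumerate}
\end{Pro}

\begin{proof}
In the first case let $\rho:V_d\to\bigoplus\C[u,v]/\mathfrak a_i$ be the
restriction to $Y$. In the second, add to it the component
$G\mapsto\partial_zG(p_j)$. In both cases $\rho$ is a square matrix depending
polynomially on the parameters. Suppose that it is always singular, and fix very
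general parameters. Take $F\ne0$ in the kernel and a nonzero relation
\begin{equation}
\label{relation}
\lambda(G)+\kappa\,\partial_zG(p_j)=0\qquad\text{for all }G\in V_d,
\end{equation}
where $\lambda=\sum\lambda_i$ and $\lambda_i$ is a linear form on $\O_{Y_i}$. In
the first case the term with $\kappa$ is absent, and all references to $j$ are to
be ignored. Let $W_i\subset Y_i$ be defined by the largest ideal contained in
$\ker\lambda_i$, and let $W=\bigcup W_i$.

We begin by showing that $W$ is long. It does not impose independent conditions on
$V_{d-1}$. This is clear in the first case. In the second, $(x-a_j)\lambda$ and
$(y-b_j)\lambda$ vanish on $V_{d-1}$ by \eqref{relation}. If both were zero,
$\lambda$ would be a multiple of the evaluation at $p_j$, since the vertical line
through $p_j$ meets $Y$ only in the reduced point $p_j$. Then \eqref{relation}
would force $\lambda=0$ and $\kappa=0$, which is excluded. Now
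$T(m_r-1)\le N_d$, so $m_r=O(d^{3/2})$, and for large $d$
$$\sum m_i^2\le2(N_d+m_r)\le(d-1)^3.$$
Proposition \ref{small} then gives
\begin{equation}
\label{long}
\len W>c(d-1)^3.
\end{equation}

Next we bound $W$ in terms of $F$. The rank of $\rho$ is constant near the chosen
parameters, so $F$ extends to a local section of the kernel. Differentiating the
identity $\rho(F)=0$ shows that every derivative of $\rho$ maps $F$ into the image
of $\rho$. Apply this to the variation $\varphi_i+t\psi$, where we require
$\psi(0)=0$ if $i=j$, so that $p_j$ does not move. We obtain
$$\lambda_i\bigl(\psi\cdot\partial_zF|_{S_i}\bigr)=0$$
for all such $\psi$. Let $o_i$ be the order of $\partial_zF|_{S_i}$ at $p_i$. It
follows that $\len W_i\le\min\{o_i,m_i\}\,m_i$ for $i\ne j$, and that the same
bound increased by 1 holds for $i=j$.

Put $n_i=m_i$ for $i<r$ and $n_r=m_r-1$, so that $Y_i$ contains the $n_i$-fold
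point of $S_i$. If $n_i\ge2$ put $k_i=\min\{o_i,n_i-1\}$. As $m_i\le3(n_i-1)$, we
then have $\min\{o_i,m_i\}\le3k_i$. If $n_i\le1$ put $k_i=0$. When $n_i=1$ and
$i\ne j,r$, the scheme $W_i$ is empty. Indeed, $Y_i$ is then a general simple
point, so it is not a base point of the nonzero system defined by the remaining
conditions, and \eqref{relation} applied to this system gives $\lambda_i=0$. When
$n_r\le1$ we have $\len W_r\le3$, and when $j\ne r$ and $n_j=1$ we have
$\len W_j\le1$. Altogether
$$\len W\le3\sum k_im_i+4.$$
By \eqref{long} and the Cauchy--Schwarz inequality, $\sum k_i^2\ge c^2d^3/10$ for
large $d$.

By the definition of the $k_i$, the form $F$ vanishes on the thickened patches of
types $(n_i,k_i)$ of the germs $S_i$ with $n_i\ge1$. Their total length is at least
$$N_d-1-m_r+c^2d^3/20\ge(1+c^2/4)N_d$$
for large $d$. There are only finitely many possibilities for the $k_i$, so the
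chosen parameters are general for each of them. This contradicts proposition
\ref{approx} with $\varepsilon=c^2/4$.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainthm}]
Let $d\ge d_1$. If the union has length at least $N_d$, it contains a scheme $Y$
as in the first part of proposition \ref{exact}, and the restriction map is
injective. Otherwise we add general simple points to obtain such a $Y$. Then
$V_d\to\O_Y$ is bijective, and the restriction map is surjective.
\end{proof}

\begin{proof}[Proof of theorem \ref{secondthm}]
We first prove nonspeciality for $d_1\le d\le e$. Let $N=h^0(\O_S(d))$, which is
$N_d$ if $d<e$ and $N_d-1$ if $d=e$. If $\sum T(m_i)<N$ we add simple points until
equality holds. So we may assume that $\sum T(m_i)\ge N$, and we must show that
the fat points impose at least $N$ conditions on $V_d$.

Consider the family of all surfaces of degree $e$ with $r$ distinct marked smooth
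points. It is smooth over $\P(V_e)$ with irreducible general fibre, hence
irreducible. By semicontinuity it suffices to find one member with the required
property. Take a general $Y$ of length $N$ as above, built from an initial segment
of the list $m_1,\dots,m_r$. By proposition \ref{exact} it imposes $N$ conditions
on $V_d$. A surface of degree $e$ which contains $Y$ and is smooth at its points
will do, with the remaining marked points chosen arbitrarily, because its
$m_i$-fold point at $p_i$ contains $Y_i$.

If $d<e$, then $H^1(I_Y(d))=0$ implies that $I_Y(e)$ is globally generated. The
ideal of each $Y_i$ contains an element of order one, so a general section is
smooth at every $p_i$. If $d=e$, some nonzero form of degree $d$ vanishes on $Y$,
and it is smooth at every $p_i$ by the second part of proposition \ref{exact}.
This proves nonspeciality. The assertion on multiplicities follows, since raising
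one $m_i$ strictly lowers the dimension of a nonzero nonspecial system.

To prove irreducibility, add general simple points until the system consists of a
single curve $D$. Then $\sum T(m_i)=N-1\ge N_d-2$, and it suffices to show that
$D$ is integral. By the Noether--Lefschetz theorem, the Picard group of $S$ is
generated by $\O_S(1)$. So otherwise $D=D'+D''$ with $D'\in|\O_S(a)|$,
$D''\in|\O_S(b)|$, $a+b=d$ and $1\le a\le b$. Let $m_i'$, $m_i''$ be their
multiplicities at the marked points, and let $a^*=\max\{a,d_1\}$. If $d\ge2d_1$,
nonspeciality in degrees $a^*$ and $b$ gives $\sum T(m_i')<N_{a^*}$ and
$\sum T(m_i'')<N_b$. Since $\sqrt{T(m'+m'')}\le\sqrt{T(m')}+\sqrt{T(m'')}$, the
triangle inequality yields
$$\sqrt{6(N_d-2)}-\sqrt{6N_b}\le\sqrt{6N_{a^*}}.$$
Now $\sqrt{6N_n}=(n+2)^{3/2}+O(1)$. So the left hand side is at least
$\frac32a\sqrt b-O(1)$, and the right hand side is at most
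$\frac54a^{3/2}+O(1)\le\frac54a\sqrt b+O(1)$, with absolute constants. As
$b\ge d/2$, this is impossible when $d$ is at least some absolute constant
$d_0\ge2d_1$.
\end{proof}

We end with the answer, in large degree, to the question on osculation mentioned
in the introduction.

\begin{Cor}
Let $d\ge d_0$ and $m\ge1$, and let $(S,p)$ be a smooth germ of surface in $\P^3$
whose $m$-jet is general. There is a nonzero form of degree $d$ whose restriction
to $S$ vanishes to order at least $m$ at $p$ if and only if $T(m)<N_d$. In that
case the form can be chosen to define a surface smooth at $p$.
\end{Cor}

\begin{proof}
The first claim is theorem \ref{mainthm} for $r=1$. For the second, add general
simple points to reach length $N_d-1$ and use the second part of proposition
\ref{exact}.
\end{proof}

\end{document}
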